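\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\LL{\mathcal{L}}
\newcommand\order{\mathcal{O}}
\newcommand\DeltaBar{\overline{\Delta}}
\newcommand\maj{\operatorname{maj}}
\newcommand\wt{\operatorname{wt}}
\newcommand\rk{\operatorname{rk}}
\renewcommand\Re{\operatorname{Re}}

\title{On Selberg-type $q$-integrals over order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Stanton interpreted the $q$-Selberg integral with integer exponent
$\gamma$ as the major index generating function of a labeled poset. Stanley's
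interpretation at $q=1$ only needs $2\gamma$ to be an integer. We determine how
much of this range survives. In $n\ge2$ variables, Selberg posets have labelings
with a product formula, for all values of the other two parameters, if and only
if $\gamma$ is an integer, or $\gamma=1/2$ and $n$ is odd. In these cases the
whole $q$-Ehrhart polynomial is a product. For every real $\gamma>0$, a
Selberg-type $q$-integral over the order polytope of an arbitrary connected
$d$-complete poset is evaluated. This proves Okada's conjectured $(q,t)$-hook
formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns $q$-analogues of the Selberg integral \cite{Selberg}, which
we take over a simplex:
\begin{multline}\label{eq:selberg}
\int_{0\le x_1\le\cdots\le x_n\le1}\prod_{i=1}^n x_i^{\alpha-1}(1-x_i)^{\beta-1}
\prod_{i<j}(x_j-x_i)^{2\gamma}\,dx\\
=\prod_{j=0}^{n-1}\frac{\Gamma(\alpha+j\gamma)\Gamma(\beta+j\gamma)\Gamma((j+1)\gamma)}
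{\Gamma(\alpha+\beta+(n+j-1)\gamma)\Gamma(\gamma)}.
\end{multline}
When $r=\alpha-1$, $s=\beta-1$ and $k=2\gamma$ are nonnegative integers, Stanley
\cite[Chapter~1, Exercises]{EC1} observed that \eqref{eq:selberg} counts the
linear extensions of a poset, up to factorials.

Kim and Stanton \cite{KS} set out to find a $q$-analogue of this fact. They
proved that the $q$-volume of an order polytope is a $\maj$-generating function
for linear extensions. For \emph{even} $k$ they built a labeled Selberg poset
whose $q$-volume is, up to a simple factor, the $q$-Selberg integral of Askey,
Habsieger and Kadell \cite{Askey,Habsieger,Kadell88}. Its $\maj$-generating
function is therefore a product \cite[Corollary~7.7]{KS}.

The other half of Stanley's range, where $k$ is odd, is not covered by their
result. Kim and Okada \cite{KO} gave a $q$-integral for every $k$ in terms of
Young books. For $k=1$ they evaluated it as a product when $s\le1$, and they
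noted that they had no such formula for $s\ge2$. Aomoto's $q$-Selberg integral
\cite{Aomoto} allows any $\gamma$, but for odd $k$ its variables lie on two
different $q$-lattices; see \cite{FLSY} for $k=1$. It does not directly count
$(P,\omega)$-partitions.

One would like the theorem of Kim and Stanton to hold on the whole of Stanley's
range. We show that it does not, and we find its exact extent
(Theorem~\ref{thm:main}):
\begin{quote}
\emph{Let $n\ge2$ and $k\ge1$. Labeled Selberg posets whose $\maj$-generating
function is a product exist for all $r$ and $s$ if and only if $k$ is even, or
$k=1$ and $n$ is odd.}
\end{quote}
The negative part allows any labeling, and any poset with $k$ elements between
each pair of integration variables. In both positive cases we obtain more than
the $q$-volume, namely a product formula for the $q$-Ehrhart polynomial. This
determines the joint distribution of descents and major index.

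To reach other values of $\gamma$ we put a weight on the order polytope. Okada
\cite{Okada} attached a $(q,t)$-weight to the $P$-partitions of a $d$-complete
poset $P$, and conjectured a hook formula for their generating function. With
$t=q^\gamma$ this is a Selberg-type $q$-integral over $\order(P)$. We prove the
conjecture for all connected $d$-complete posets (Theorem~\ref{thm:okada}).

Here is the plan of the paper.

Section~\ref{sec:defn} fixes notation and defines Selberg posets.

Section~\ref{sec:product} gives the product formulas for even $k$, and for $k=1$
with $n$ odd. The second case yields a new $q$-Selberg integral with
$\gamma=1/2$.

Section~\ref{sec:odd} rules out all remaining cases.

Section~\ref{sec:dcomplete} proves Okada's conjecture and restates it as a
$q$-integral. It is independent of Sections~\ref{sec:product} and~\ref{sec:odd}.

\section{Definitions}\label{sec:defn}

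In this section we recall the facts on labeled posets that we need, and we
define Selberg posets of every type.

We use the notation of \cite{KS} for $q$-series and $q$-integrals. We abbreviate
$(q)_m=(q;q)_m$ and write $\DeltaBar(x)=\prod_{i<j}(x_j-x_i)$. The relation
$f\doteq g$ means that $f/g$ is a power of $q$ which does not depend on the
summation variables or on the bound $L$ below.

Let $(P,\omega)$ be a labeled poset with $N$ elements. A
\emph{$(P,\omega)$-partition} is a map $\sigma:P\to\{0,1,2,\dots\}$ such that
$u<v$ implies $\sigma(u)\ge\sigma(v)$, with strict inequality if
$\omega(u)>\omega(v)$. It suffices to impose this on covering relations. Put
\[
W(P,\omega)=\sum_{\pi\in\LL(P,\omega)}q^{\maj(\pi)},\qquad
\Omega_L(P,\omega)=\sum_{\max\sigma<L}q^{|\sigma|},
\]
where $\LL(P,\omega)$ is the set of linear extensions, read as permutations of
the labels. Integrate in the order given by $\omega$. By
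\cite[Theorems~4.4 and~9.3]{KS},
\begin{equation}\label{eq:vol}
V_q(\order(P))=\frac{W(P,\omega)}{[N]_q!},\qquad
V_q(\order_{[q^L,1]^N}(P))=(1-q)^N\Omega_L(P,\omega),
\end{equation}
and $\Omega_L$ is a polynomial in $q^L$ for $L\ge1$. We call it the
\emph{$q$-Ehrhart polynomial}. Note that $W=(q)_N\lim_{L\to\infty}\Omega_L$.

\begin{defn}
We say that $(P,\omega)$ has a \emph{product formula} if every nonzero root of
$W(P,\omega)$ is a root of unity.
\end{defn}

This holds whenever $W$ is a power of $q$ times a quotient of products of
$q$-integers.

\begin{defn}
A \emph{Selberg poset of type $(n,r,s,k)$} is built from a chain
$x_1<\dots<x_n$ as follows. For each $i$, attach a \emph{lower chain} of $r$
elements below $x_i$ and an \emph{upper chain} of $s$ elements above $x_i$. For
each $i<j$, insert an arbitrary poset $G_{ij}$ with $k$ elements, all of them
above $x_i$ and below $x_j$.
\end{defn}

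Let $e(G)$ be the number of linear extensions of $G$. The order polytope of a
Selberg poset has volume
$(r!\,s!)^{-n}\prod_{i<j}\bigl(e(G_{ij})/k!\bigr)$ times \eqref{eq:selberg}. The
poset $P(n,r,s,m)$ of \cite[Definition~7.3]{KS} is the case in which $k=2m$ and
each $G_{ij}$ consists of two disjoint chains of $m$ elements.

We will often sum over a chain. Consider the sequences
$a\ge\sigma_1\ge\dots\ge\sigma_m\ge b$ in which $d$ prescribed inequalities are
strict. They exist if and only if $a-b\ge d$, and
\begin{equation}\label{eq:chain}
\sum q^{\sigma_1+\dots+\sigma_m}\doteq
\frac{q^{mb}\,(q^{a-b-d+1};q)_m}{(q)_m}\qquad\text{for } a-b\ge d-m;
\end{equation}
compare \cite[Lemma~4.5]{KS}. The omitted power of $q$ is independent of $a$ and
$b$. For an upper chain we take $b=0$, and for a lower chain we take $a=L-1$.

\section{$q$-Ehrhart polynomials of Selberg posets}\label{sec:product}

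In this section we prove the two product formulas, Theorems~\ref{thm:even}
and~\ref{thm:half}. Both come from one summation over interlacing sequences.

\subsection{Interlacing sums}

The next two results are forms of $q$-integrals due to Evans
\cite{Evans92,Evans94}, who followed the method of Anderson \cite{Anderson}. We
include short proofs in our normalization. For integers $y_1<\dots<y_n$ put
$D(y)=\prod_{i<j}(q^{y_i}-q^{y_j})$ and $|y|=\sum y_i$.

\begin{lem}\label{lem:strings}
Let $(b_0,l_0),\dots,(b_n,l_n)$ be pairs of integers with $l_j\ge0$ and
$b_{j-1}+l_{j-1}<b_j$. Then
\begin{multline*}
\sum_{b_{i-1}+l_{i-1}\le y_i<b_i}q^{|y|}D(y)
\prod_{i=1}^n\prod_{j=0}^n\prod_{c=0}^{l_j-1}\bigl|q^{y_i}-q^{b_j+c}\bigr|\\
\doteq\frac{(q)_{l_0}\cdots(q)_{l_n}}{(q)_{n+l_0+\dots+l_n}}
\prod_{0\le i<j\le n}q^{b_i(l_i+l_j+1)}(q^{b_j-b_i-l_i};q)_{l_i+l_j+1},
\end{multline*}
where the omitted power of $q$ depends only on the $l_j$.
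\end{lem}

\begin{proof}
For integers $X_1<\dots<X_M$, the case $\lambda=\varnothing$ of
\cite[Lemma~5.7]{KS} reads
\[
\sum_{X_i\le Y_i<X_{i+1}}q^{|Y|}D(Y)=\frac{D(X)}{(q)_{M-1}}.
\]
Take for $X$ the union of the intervals $[b_j,b_j+l_j]$. Then $Y$ consists of
$y_1,\dots,y_n$ together with the union $Z$ of the intervals
$[b_j,b_j+l_j-1]$. So the required sum is
$D(X)/\bigl((q)_{M-1}q^{|Z|}D(Z)\bigr)$. In $D(X)/(q^{|Z|}D(Z))$, the $j$th
interval contributes $(q)_{l_j}$, and a pair of intervals $i<j$ contributes
\[
\prod_{c=0}^{l_j}(q^{b_i+l_i}-q^{b_j+c})\prod_{c=0}^{l_i-1}(q^{b_i+c}-q^{b_j+l_j})
\doteq q^{b_i(l_i+l_j+1)}(q^{b_j-b_i-l_i};q)_{l_i+l_j+1}.\qedhere
\]
\end{proof}

For $m\ge1$ put $w(y)=q^{ry}(q^{L-y};q)_r(q^{y+1};q)_s$ and
\[
T^m_n(r,s;L)=\sum_{0\le y_1<\dots<y_n<L}q^{|y|}D(y)\prod_i w(y_i)
\prod_{i<j}q^{(2m-1)y_i}(q^{y_j-y_i-m+1};q)_{2m-1}.
\]
Only the terms with $y_{i+1}-y_i\ge m$ for all $i$ are nonzero.

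\begin{prop}\label{prop:evans}
For $L>(n-1)m$,
\[
T^m_n(r,s;L)\doteq\prod_{j=0}^{n-1}
\frac{(q)_{r+jm}(q)_{s+jm}(q)_{jm+m-1}}{(q)_{m-1}(q)_{r+s+1+(n+j-1)m}}\,
(q^{L-jm};q)_{r+s+1+2jm}.
\]
\end{prop}

\begin{proof}
Sum the expression
\[
q^{|y|+|z|}D(y)D(z)\prod_iw(y_i)\prod_{i,j}\prod_{c=0}^{m-2}\bigl|q^{y_i}-q^{z_j+c}\bigr|
\]
over $0\le y_1<\dots<y_n<L$ and $y_i<z_i\le y_{i+1}-m+1$ for $i<n$. We apply
Lemma~\ref{lem:strings} in two ways. Summing first over $z$, with the pairs
$(y_i-m+2,m-1)$, gives $T^m_n(r,s;L)\,(q)_{m-1}^n/(q)_{nm-1}$ up to a power of
$q$. Summing first over $y$, with the pairs $(-s,s)$, $(z_j,m-1)$, $(L,r)$, and
then replacing $z_j$ by $z_j+1$, gives
\[
\frac{(q)_r(q)_s(q)_{m-1}^{n-1}}{(q)_{r+s+1+(n-1)m}}\,(q^L;q)_{r+s+1}\,
T^m_{n-1}(r+m,s+m;L-m)
\]
up to a power of $q$. Now use induction on $n$.
\end{proof}

\subsection{Even $k$}

The following theorem refines \cite[Corollary~7.7]{KS}, which is its limit as
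$L\to\infty$.

\begin{thm}\label{thm:even}
Let $m\ge1$, and let $P=P(n,r,s,m)$ carry the labeling $\omega$ of Kim and
Stanton. For all $L\ge1$,
\[
\Omega_L(P,\omega)\doteq\frac{1}{(q)_r^n(q)_s^n(q)_m^{n(n-1)}}
\prod_{j=0}^{n-1}
\frac{(q)_{r+jm}(q)_{s+jm}(q)_{jm+m-1}}{(q)_{m-1}(q)_{r+s+1+(n+j-1)m}}\,
(q^{L-jm};q)_{r+s+1+2jm}.
\]
\end{thm}

\begin{proof}
Fix the values $\sigma(x_i)$ and apply \eqref{eq:chain}. In this labeling the
lower and upper chains have $d=0$. The two chains between $x_i$ and $x_j$ have
$d=1$ and $d=m$. Hence
$\Omega_L\doteq T^m_n(r,s;L)/\bigl((q)_r^n(q)_s^n(q)_m^{n(n-1)}\bigr)$.
Proposition~\ref{prop:evans} gives the formula for large $L$, and both sides are
polynomials in $q^L$.
\end{proof}

\subsection{The case $k=1$ with $n$ odd}

Here $G_{ij}$ is a single element $w_{ij}$. The idea is to treat the odd and the
even variables in opposite ways. We then sum out every second variable, as is
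done in passing from orthogonal to symplectic random matrix ensembles \cite{FR}.

\begin{defn}
A labeling of the Selberg poset of type $(n,r,s,1)$ is \emph{alternating} if the
following conditions hold.
\begin{itemize}
\item Every $w_{ij}$ has a larger label than every $x_a$ with $a$ odd, and a
smaller label than every $x_a$ with $a$ even.
\item Read the labels upward along the lower chain of $x_a$, then $x_a$, then
its upper chain. For odd $a$ they increase up to $x_a$ and then decrease. For
even $a$ they decrease down to $x_a$ and then increase.
\end{itemize}
\end{defn}

Such labelings exist: give the smallest labels to the odd $x_a$ and their
chains, and the largest labels to the even $x_a$ and their chains.

\begin{thm}\label{thm:half}
Let $n=2h+1$, and let $\omega$ be an alternating labeling of the Selberg poset
$P$ of type $(n,r,s,1)$. For all $L\ge1$,
\begin{multline*}
\Omega_L(P,\omega)\doteq
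\frac{(q^{L-s};q)_{r+s+1}}{(1-q)^{\binom n2}(q)_r^{n-1}(q)_s^{n-1}(q)_{n+r+s}}\\
\times\prod_{j=1}^h\frac{(q)_{2r+2j}(q)_{2s+2j}(q)_{2j-1}}{(q)_{2r+2s+n+2j}}\,
(q^{L-r-s-2j};q)_{2r+2s+4j+1}.
\end{multline*}
\end{thm}

\begin{proof}
We may assume that $L$ is large. Put $\lambda_i=\sigma(x_i)$ for odd $i$, and
$\lambda_i=\sigma(x_i)-1$ for even $i$. For all parities of $i<j$, the condition
on $w_{ij}$ is $\lambda_j<\sigma(w_{ij})\le\lambda_i$. So $w_{ij}$ contributes
$q(q^{\lambda_j}-q^{\lambda_i})/(1-q)$. By \eqref{eq:chain},
\begin{equation}\label{eq:half}
(1-q)^{\binom n2}(q)_r^n(q)_s^n\,\Omega_L\doteq
\sum_{\lambda_1>\dots>\lambda_n}q^{|\lambda|}\prod_{i<j}(q^{\lambda_j}-q^{\lambda_i})
\prod_{i\text{ odd}}A(\lambda_i)\prod_{i\text{ even}}B(\lambda_i).
\end{equation}
Here $s\le\lambda_i<L$ for odd $i$, $\lambda_i\le L-r-2$ for even $i$, and
\[
A(y)=q^{ry}(q^{L-y};q)_r(q^{y-s+1};q)_s,\qquad
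B(y)=q^{ry}(q^{L-y-r-1};q)_r(q^{y+2};q)_s.
\]

Sum over the odd-indexed $\lambda_i$ by Lemma~\ref{lem:strings}, with the pairs
$(0,s)$, $(\lambda_{2h},1),\dots,(\lambda_2,1)$, $(L,r)$. This produces the
constant
\[
c=\frac{(q)_r(q)_s(1-q)^h}{(q)_{n+r+s}}\,(q^{L-s};q)_{r+s+1}.
\]
It also produces $q^{(r+2)y}(q^{L-y-1};q)_{r+2}(q^{y-s};q)_{s+2}$ for each
even-indexed entry $y$, and $q^{3y}(q^{y'-y-1};q)_3$ for each pair $y<y'$ of
them. Multiplying the one-variable factor by $B(y)$ gives
\[
q^{(2r+2)y}(q^{L-y-r-1};q)_{2r+2}(q^{y-s};q)_{2s+2},\qquad s+1\le y\le L-r-2.
\]
After replacing $y$ by $y+s+1$, the right side of \eqref{eq:half} becomes
$c\,T^2_h(2r+2,2s+2;L-r-s-2)$, up to a power of $q$. We conclude by
Proposition~\ref{prop:evans}.
\end{proof}

\begin{exam}
Let $n=3$ and $r=s=0$. Label $x_1,x_3,w_{12},w_{23},w_{13},x_2$ by $1,\dots,6$.
The linear extensions are $136452$, $135642$, $153642$ and $136542$. Thus
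$W=q^8(1+q+q^3+q^4)=q^8[2]_q[6]_q/[3]_q$, as the theorem predicts.
\end{exam}

Letting $L\to\infty$ gives a $q$-Selberg integral for $\gamma=1/2$ in which all
variables lie on the same $q$-lattice. For $s=0$ it agrees with the formula of
Kim and Okada \cite{KO}.

\begin{cor}
For $n=2h+1$ and all integers $r,s\ge0$,
\begin{multline*}
\int_{0\le x_1\le\dots\le x_n\le1}\DeltaBar(x)
\prod_{i\text{ odd}}x_i^r(q^{1-s}x_i;q)_s\prod_{i\text{ even}}x_i^r(q^2x_i;q)_s
\,d_qx_1\cdots d_qx_n\\
=q^{\sum_{i=1}^n(r+i)(s+n-i)}\frac{[r]_q![s]_q!}{[n+r+s]_q!}
\prod_{j=1}^h\frac{[2r+2j]_q![2s+2j]_q![2j-1]_q!}{[2r+2s+n+2j]_q!}.
\end{multline*}
\end{cor}

\begin{proof}
By \cite[Theorem~4.1]{KS}, the integral is $(1-q)^n$ times the limit of the sum
in \eqref{eq:half}. The power of $q$ is read off from the lowest term, which has
$\lambda_i=s+n-i$.
\end{proof}

\section{Selberg posets with odd $k$}\label{sec:odd}

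In this section we show that Section~\ref{sec:product} has found all the cases.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $k\ge1$.
\begin{enumerate}
\item Suppose that $k$ is even, or that $k=1$ and $n$ is odd. Then for all
$r,s\ge0$ some labeled Selberg poset of type $(n,r,s,k)$ has a product formula.
\item In every other case there is an $s_0$ such that, for each $s\ge s_0$ and
all sufficiently large $r$, no labeled Selberg poset of type $(n,r,s,k)$ has a
product formula.
\end{enumerate}
\end{thm}

Part (1) follows from Theorems~\ref{thm:even} and~\ref{thm:half}. For part (2)
we compare a hypothetical product with \eqref{eq:selberg} as $q\to1$. The prime
factors of the leading term exclude even $n$. The first-order term then excludes
$k\ge3$. Throughout this section $k$ is odd, $\gamma=k/2$, and the constants in
$O(\cdot)$ estimates in $s$ depend only on $n$ and $k$.

\subsection{Two lemmas}

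Let $\Phi_d$ be the $d$th cyclotomic polynomial, normalized so that
$\Phi_d(0)=1$.

\begin{lem}\label{lem:mahler}
Let $0\ne R\in\mathbb Z[A,q]$. Suppose that for infinitely many $r\ge1$ all
nonzero roots of $R(q^r,q)$ are roots of unity. Then $R$ is a constant times a
Laurent monomial times a product of factors $\Phi_d(A^iq^j)$ with $i\ge0$ and
$\gcd(i,j)=1$.
\end{lem}

\begin{proof}
We may assume that $R$ is primitive. Then $R(q^r,q)$ is primitive for large $r$,
so it has Mahler measure $1$ for infinitely many $r$. These measures converge to
the Mahler measure of $R$ \cite{Lawton}. An integer polynomial of Mahler measure
$1$ has the stated form \cite{Boyd}.
\end{proof}

\begin{lem}\label{lem:laguerre}
Let $k\ge3$, and let $\theta_1,\dots,\theta_n$ be real numbers such that
$\theta_1,\dots,\theta_{n-1}$ are not all equal. Give the region
$0<y_1<\dots<y_n$ the probability density proportional to
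$\DeltaBar(y)^k\prod_i y_i^{\alpha-1}e^{-y_i}$. Then the mean of
$\sum\theta_iy_i$ is not an affine function of $\alpha>0$.
\end{lem}

\begin{proof}
Suppose that the mean is an affine function $\ell(\alpha)$. By homogeneity the
mean of $\sum y_i$ is $n\alpha+k\binom n2$, so we may assume that $\theta_1=0$.
Let $j$ be least with $\theta_j\ne0$. Then $2\le j\le n-1$. Use the coordinates
\[
v_l=y_{j+l}\quad(1\le l\le n-j),\qquad y_i=\tau v_1u_i\quad(1\le i\le j),
\qquad u_j=1.
\]
Put $U=u_1+\dots+u_j$, $z=j\alpha+k\binom j2$ and
$\psi=\sum_l\theta_{j+l}v_l-\ell(\alpha)$. Let $\langle\cdot\rangle$ be the mean
over $u_1,\dots,u_{j-1}$ for the density in \eqref{eq:selberg}, with $j-1$
variables and $\beta=k+1$. Our assumption becomes
\begin{equation}\label{eq:mellin}
\int_{0<v_1<\dots<v_{n-j}}\rho(v)\,v_1^z\int_0^1\tau^{z-1}\langle\phi\rangle\,d\tau\,dv=0
\qquad(\alpha>0),
\end{equation}
where
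\[
\rho(v)=\DeltaBar(v)^k\prod_lv_l^{\alpha+kj-1}e^{-v_l},\qquad
\phi=(\theta_j\tau v_1+\psi)\,e^{-\tau v_1U}\prod_{i\le j}\prod_l
\Bigl(1-\frac{\tau u_iv_1}{v_l}\Bigr)^k.
\]
We continue \eqref{eq:mellin} to the half-plane $H=\{\alpha:\Re z>-3/2\}$ and
find a pole at $z=-1$.

First consider $\langle\cdot\rangle$. After the substitution
$u_i=t_i\cdots t_{j-1}$, the density is a product of powers of the $t_i$ times a
polynomial. Integration by parts therefore continues $\langle\cdot\rangle$ to a
meromorphic family of distributions, locally of bounded order. For a Jack
polynomial, Kadell's integral \cite{Kadell97} states that
\[
\langle P^{(1/\gamma)}_\lambda\rangle=P^{(1/\gamma)}_\lambda(1,\dots,1)
\prod_{i=1}^{j-1}\frac{(\alpha+(j-1-i)\gamma)_{\lambda_i}}
{(\alpha+1+(2j-1-i)\gamma)_{\lambda_i}},
\]
with ordinary rising factorials. This has no pole with $\Re\alpha>-1-j\gamma$,
hence none in $H$. So the polar parts of $\langle\cdot\rangle$ in $H$ vanish on
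symmetric polynomials. They also vanish on $\phi$, which is entire and symmetric
in $u_1,\dots,u_{j-1}$. Thus $\langle\phi\rangle$ is holomorphic in $H$. The
case $\lambda=(1)$ gives
\begin{equation}\label{eq:aomoto}
\langle U\rangle=\frac{z+1}{\alpha+1+(j-1)k}.
\end{equation}

Write $\langle\phi\rangle=\phi_0+\tau\phi_1+\tau^2\phi_2(\tau)$. The inner
integral in \eqref{eq:mellin} is $\phi_0/z+\phi_1/(z+1)$ plus a function
holomorphic in $H$. On the domain of integration, every derivative of $\phi$ in
$u$ and $\tau$ is bounded by a polynomial in $v$. Since $k\ge3$, we have
$\Re(\alpha+kj-1)>2$ in $H$. So the outer integral converges locally uniformly
in $H\setminus\{z=0,-1\}$, and we may take residues under it. We have
\[
\phi_1=v_1\Bigl(\theta_j-\langle U\rangle\,\psi\,\bigl(1+k\textstyle\sum_l v_l^{-1}\bigr)\Bigr).
\]
By \eqref{eq:aomoto}, $\phi_1=\theta_jv_1$ at $z=-1$. The residue of the left
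side of \eqref{eq:mellin} at $z=-1$ is therefore $\theta_j\int\rho(v)\,dv\ne0$.
This is a contradiction.
\end{proof}

\subsection{A two-variable generating function}

Let $(P,\omega)$ be a labeled Selberg poset with $s\ge1$. Delete its lower
chains, and call the result $P^\circ$. For fixed $n,k,s$ there are finitely many
possibilities for $P^\circ$ and the relative order of its labels. Define
\[
J(A,q)=\sum_\sigma A^{|\nu|}q^{|\sigma|-|\nu|},\qquad \nu_i=\sigma(x_i),
\]
where $\sigma$ runs over the $(P^\circ,\omega)$-partitions. By \eqref{eq:chain}
with $L\to\infty$,
\begin{equation}\label{eq:WJ}
W(P,\omega)\doteq(q)_N\,(q)_r^{-n}\,J(q^{r+1},q).
\end{equation}

Let $d_i\in[0,s]$ be the number of descents of the labels along $x_i$ followed
by its upper chain. For a linear extension $\pi$ of $G_{ij}$, let
$d_\pi\in[0,k+1]$ be the number of descents along $x_i\pi x_j$. Put $\eta_i=1$
if $i<n$ and $\omega(x_i)>\omega(x_{i+1})$, and $\eta_i=0$ otherwise. Every
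$\nu$ that occurs lies in the cone $\nu_i-\nu_{i+1}\ge\eta_i$, where
$\nu_{n+1}=0$.

Split the fillings of each $G_{ij}$ by linear extensions
\cite[Lemma~3.15.3]{EC1} and apply \eqref{eq:chain}. For $\nu$ in the cone, the
total contribution of $\nu$ to $J$ is $A^{|\nu|}F(q^{\nu_1},\dots,q^{\nu_n})$,
where
\begin{equation}\label{eq:F}
F(x)=q^{c}\prod_i\frac{(q^{1-d_i}x_i;q)_s}{(q)_s}
\prod_{i<j}\sum_\pi q^{c_\pi}\frac{x_j^k\,(q^{1-d_\pi}x_i/x_j;q)_k}{(q)_k}
\end{equation}
for some integers $c$ and $c_\pi$. Formula \eqref{eq:chain} does apply when
$d_\pi=k+1$, because then $\omega(x_i)>\omega(x_j)$ and so $\nu_i>\nu_j$ on the
cone. Writing $F=\sum_\mu f_\mu(q)x^\mu$ and summing over the cone, we get
\begin{equation}\label{eq:J}
J=\sum_\mu f_\mu(q)\prod_{j=1}^n\frac{u_j^{\eta_j}}{1-u_j},\qquad
u_j=A^jq^{\mu_1+\dots+\mu_j}.
\end{equation}
Since $\deg F=O(s)$, the rational function $J$ has a numerator and a denominator
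of degree $O(s)$ in $A$.

Let $J_0(q)$ be the lowest nonzero coefficient of $J$ as a series in $A$. It is
a nonzero polynomial with nonnegative coefficients. Let $S(\alpha)$ be the
integral \eqref{eq:selberg} with $\beta=s+1$, and let $E_\alpha$ be the mean for
its density. Put
\[
C=\frac1{s!^{\,n}}\prod_{i<j}\frac{e(G_{ij})}{k!},\qquad
\Lambda=C\prod_{j=0}^{n-1}\frac{\Gamma(s+1+j\gamma)\Gamma((j+1)\gamma)}{\Gamma(\gamma)}.
\]
The powers of $\sqrt\pi$ cancel, so $\Lambda$ is rational.

\begin{prop}\label{prop:limit}
Suppose that for infinitely many $r$ all nonzero zeros of $J(q^{r+1},q)$ are
roots of unity. Then the following hold.
\begin{enumerate}
\item Only $O(1)$ primes larger than $s$ occur in the rational number
$\Lambda/J_0(1)$.
\item There are numbers $b_{ij}=O(1)$ such that $E_\alpha(\Theta)$ is an affine
function of $\alpha>0$, where
\[
\Theta=\sum_i s\Bigl(\frac{s+1}2-d_i\Bigr)\frac{x_i}{1-x_i}
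+\sum_{i<j}b_{ij}\frac{x_i}{x_j-x_i}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $q=e^{-\varepsilon}$ and $A=q^\alpha$. We expand $J$ to first order in
$\varepsilon$ in two ways.

Let $N^\circ=|P^\circ|$ and $F_0=\DeltaBar(x)^k\prod(1-x_i)^s$. By \eqref{eq:F},
\[
\varepsilon^{N^\circ-n}F=C\,F_0\cdot\bigl(1+\varepsilon(c_1+\Theta)\bigr)+O(\varepsilon^2).
\]
Here $c_1$ is a constant, and $b_{ij}$ is the average of $k((k+1)/2-d_\pi)$ over
the linear extensions $\pi$ of $G_{ij}$. With
$h_j=j\alpha+\mu_1+\dots+\mu_j$ we have
\[
\frac{u_j^{\eta_j}}{1-u_j}=\frac1{\varepsilon h_j}+\frac12-\eta_j+O(\varepsilon).
\]
The product $\prod_j h_j^{-1}$ is the integral of $x^\mu\prod x_i^{\alpha}$ over
the simplex against $\prod dx_i/x_i$. Omitting $h_j^{-1}$ gives the
corresponding integral over the facet $x_j=x_{j+1}$, where $x_{n+1}=1$. As $F_0$
vanishes on these facets, the terms $\frac12-\eta_j$ do not contribute to first
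order. Hence
\begin{equation}\label{eq:first}
\varepsilon^{N^\circ}J=C\,S(\alpha)\bigl(1+\varepsilon(c_1+E_\alpha(\Theta))+O(\varepsilon^2)\bigr).
\end{equation}

On the other hand, apply Lemma~\ref{lem:mahler} to the numerator of
\eqref{eq:J}. We get
\begin{equation}\label{eq:cyc}
J=J_0(q)\,A^a\prod\Phi_d(A^iq^j)^{\pm1},\qquad i\ge1,
\end{equation}
where, after cancellation, the factors have total degree $O(s)$ in $A$. A factor
with $d>1$ equals $\Phi_d(1)$ times a series
$1+\varepsilon\ell(\alpha)+O(\varepsilon^2)$ with $\ell$ affine. A factor with
$d=1$ equals $\varepsilon(i\alpha+j)$ times such a series. The term $J_0(q)A^a$
equals $J_0(1)$ times such a series. Comparison with \eqref{eq:first} proves
(2).

Now compare leading terms and let $\alpha\to\infty$. By \eqref{eq:selberg},
$C\,S(\alpha)$ is asymptotic to $\Lambda$ times a power of $\alpha$. So
$\Lambda=J_0(1)\prod\kappa^{\pm1}$, where $\kappa=\Phi_d(1)$ if $d>1$ and
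$\kappa=i$ if $d=1$. For $d>1$, the number $\Phi_d(1)$ is $1$ or a prime
dividing $d$. Thus $\kappa-1$ is at most the degree of the factor in $A$, and
$\sum(\kappa-1)=O(s)$. This proves (1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Suppose that the statement fails. Then there are infinitely many $s$ for which a
product formula occurs for infinitely many $r$. For each such $s$, one labeled
poset $P^\circ$ occurs infinitely often. By \eqref{eq:WJ} it satisfies the
hypothesis of Proposition~\ref{prop:limit}. We take $s$ large.

\emph{Step 1: $n$ is odd.} The vectors $\nu$ that contribute to $J$ are those
with $\nu_i\ge d_i$ and $\nu_i-\nu_j\ge\min_\pi d_\pi$ for $i<j$. There is a
componentwise least one, $\nu^0$. It satisfies
\[
\nu_n^0=d_n,\qquad \nu_i^0=\max_{j\ge i}d_j+O(1).
\]
Put $\delta_i=\nu_i^0-d_i$, so that $0\le\delta_i\le s+O(1)$. Counting the
fillings with $\nu=\nu^0$ gives
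\[
J_0(1)=M\prod_{i=1}^n\binom{s+\delta_i}{s},
\]
where $M$ counts the fillings of the $G_{ij}$. Since $M=s^{O(1)}$, it has $O(1)$
prime factors larger than $s$. By Proposition~\ref{prop:limit}(1) and the prime
number theorem, there is a prime $p\in(5s/3,2s]$ which occurs in neither $M$ nor
$\Lambda/J_0(1)$.

For odd $j$, the number $\Gamma(s+1+j\gamma)/\sqrt\pi$ is $(2s+jk)!!$ divided by
a power of $2$, so it contains $p$ exactly once. No other factor of $\Lambda$
involves $p$. So the exponent of $p$ in $\Lambda$ is $\lfloor n/2\rfloor$. The
exponent of $p$ in $\binom{s+\delta_i}{s}$ is $1$ if $s+\delta_i\ge p$, and is
$0$ otherwise. Hence at least $\lfloor n/2\rfloor$ indices satisfy
$\delta_i>2s/3$. Each of them has
\begin{equation}\label{eq:low}
i<n\qquad\text{and}\qquad d_i<s/3+O(1).
\end{equation}

Now replace $\omega$ by $N+1-\omega$. This replaces $W(q)$ by
$q^{\binom N2}W(1/q)$, so it preserves product formulas. It also replaces $d_i$
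by $s-d_i$. Therefore at least $\lfloor n/2\rfloor$ indices have
\begin{equation}\label{eq:high}
i<n\qquad\text{and}\qquad d_i>2s/3-O(1).
\end{equation}
These two sets of indices are disjoint, so $2\lfloor n/2\rfloor\le n-1$. Thus
$n$ is odd.

\emph{Step 2: $k=1$.} Suppose that $k\ge3$. Pass to a sequence of values of $s$
along which $d_i/s\to\theta_i$ for all $i$. By \eqref{eq:low} and
\eqref{eq:high}, the numbers $\theta_1,\dots,\theta_{n-1}$ are not all equal.

Substitute $x_i=y_i/s$ in $E_\alpha(\Theta)/s$. For fixed $\alpha>0$ the density
tends to that of Lemma~\ref{lem:laguerre}. Dominated convergence applies,
because $(1-y/s)^{s-1}\le e^{-y/2}$ for $0\le y\le s$ and $s\ge2$, and because
$\DeltaBar(y)^ky_i/(y_j-y_i)$ is a polynomial. The terms with $b_{ij}$ tend to
$0$. So $E_\alpha(\Theta)/s$ tends to the mean of $\sum(\frac12-\theta_i)y_i$.
By Proposition~\ref{prop:limit}(2) this mean is a pointwise limit of affine
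functions, hence affine. This contradicts Lemma~\ref{lem:laguerre}.

Thus $k=1$ and $n$ is odd, which is excluded in part (2). \qed

\begin{remark}
Some restriction on $r$ and $s$ is necessary in part (2). For example, if
$r=s=0$, $n=2$ and $G_{12}$ is a chain, then $P$ is a chain. We have not made
the bounds on $r$ and $s$ explicit, and we have not classified such exceptions.
\end{remark}

\section{$q$-integrals over $d$-complete posets}\label{sec:dcomplete}

In this section we prove Okada's conjecture \cite[Section~4]{Okada}. It gives a
Selberg-type evaluation for every real $\gamma>0$, see
Corollary~\ref{cor:dint}.

Okada proved the formula for shapes and shifted shapes, and Ishikawa
\cite{Ishikawa} for the classes called birds and banners. The case $t=q$ is the
hook formula of Peterson and Proctor. It is proved in \cite{NO}, and in its
univariate form by $q$-integrals in \cite{KY}. Dinkins, Krylov and Lance
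\cite{DKL} conjecture a closely related factorization for vertex functions of
quiver varieties. They survey the known cases in types $A$ and $D$, and report a
forthcoming proof in types $ADE$ by Nakajima, Okounkov and Zhou.

Our induction removes one minimal element at a time, as does the toggle proof of
the hook formula by Nguyen, Vulakh and Woodruff \cite{NVW}. We replace the
toggle by a commutation relation for Macdonald polynomials, which Okada used for
shapes. The main step is to extend that relation to the intervals of a general
$d$-complete poset.

\subsection{The $(q,t)$-hook formula}

Let $P$ be a connected $d$-complete poset with its $d$-complete coloring $c$.
The colors are the vertices of a tree, and $\sim$ denotes adjacency. The poset
$P$ has a maximum and a rank function $\rk$ \cite[Proposition~4.1]{Okada}. Form
$\hat P$ by adding a new maximum $\hat1$, whose new color is adjacent only to
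the color of the old maximum.

Take a variable $z_i$ for each color of $P$. Let $s_i$ be the substitution
$z_i\mapsto z_i^{-1}$, $z_j\mapsto z_iz_j$ for $j\sim i$, which fixes the other
variables. We use only the following facts, which are in \cite[Section~2]{NO}.
\begin{enumerate}
\item[(D1)] If $u$ covers $v$, then $c(u)\sim c(v)$. Elements with equal or
adjacent colors are comparable.
\item[(D2)] If exactly $l$ elements above $v\in P$ have the color $c(v)$, then
exactly $2l+1$ elements of $\hat P$ above $v$ have a color adjacent to $c(v)$.
\item[(D3)] Let $p_1,\dots,p_N$ be a linear extension of $P$, starting from the
bottom. The word $s_{c(p_1)}\cdots s_{c(p_N)}$ is reduced, and the hook monomial
of $p_l$ is $z[H(p_l)]=s_{c(p_1)}\cdots s_{c(p_{l-1})}(z_{c(p_l)})$.
\end{enumerate}
Here (D2) restates the fact that this word is $\lambda$-minuscule, where
$\lambda$ is the fundamental weight of the top color.

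Let $q$ and $t$ be indeterminates, and put
\[
f(m;d)=\frac{(t^{d+1};q)_m}{(qt^d;q)_m},\qquad
\Pi(z)=\frac{(tz;q)_\infty}{(z;q)_\infty}.
\]
For $u<v$ put $e(u,v)=(\rk v-\rk u)/2$.

\begin{defn}[Okada]
For an order-reversing map $\sigma:P\to\{0,1,\dots\}$, put $\sigma(\hat1)=0$,
$\sigma_{uv}=\sigma(u)-\sigma(v)$ and $z^\sigma=\prod_{v\in P}z_{c(v)}^{\sigma(v)}$.
The \emph{weight} of $\sigma$ is
\begin{equation}\label{eq:wt}
\wt(\sigma)=\frac{\displaystyle\prod_{u<v,\ c(u)\sim c(v)}f\bigl(\sigma_{uv};e(u,v)-\tfrac12\bigr)}
{\displaystyle\prod_{u<v,\ c(u)=c(v)}f\bigl(\sigma_{uv};e(u,v)\bigr)\,f\bigl(\sigma_{uv};e(u,v)-1\bigr)},
\end{equation}
where $u$ and $v$ range over $\hat P$.
\end{defn}

\begin{thm}\label{thm:okada}
For every connected $d$-complete poset $P$,
\[
\sum_\sigma\wt(\sigma)\,z^\sigma=\prod_{v\in P}\Pi\bigl(z[H(v)]\bigr).
\]
\end{thm}

For an order filter $Q$ of $P$, let $G_Q$ be the left side with $P$ replaced by
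$Q$. Thus $G_\varnothing=1$. By (D3), the theorem follows on applying the next
lemma to the filters $\{p_l,\dots,p_N\}$. Since the word in (D3) is reduced, all
the series that occur along the way are power series in the $z_i$.

\begin{lem}
Let $x$ be a minimal element of an order filter $Q$, and let $i=c(x)$. Then
\[
G_Q=\Pi(z_i)\cdot s_i\bigl(G_{Q\setminus\{x\}}\bigr).
\]
\end{lem}

\begin{proof}
\emph{Step 1: reduction to one color.} Let $x_1>\dots>x_n=x$ be the elements of
$Q$ with color $i$. Call an element of $Q\cup\{\hat1\}$ a \emph{neighbor} if its
color is adjacent to $i$. By (D1) and (D2), there is one neighbor $b_0$ above
$x_1$, there are two between $x_l$ and $x_{l+1}$ for each $l<n$, and there are
no others.

By (D1), every element that covers or is covered by $x_l$ is a neighbor. So the
two neighbors between $x_l$ and $x_{l+1}$ can be named $a_l$ and $b_l$ in such a
way that $x_l$ covers $a_l$ and $b_l$ covers $x_{l+1}$. If they are comparable,
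then $a_l>b_l$. If not, both are covered by $x_l$ and both cover $x_{l+1}$, and
the names may be exchanged.

Fix order-reversing values of $\sigma$ on the elements whose color is not $i$.
By the last paragraph we may assume that
\begin{equation}\label{eq:data}
\sigma(b_0)\le\sigma(a_1)\le\sigma(b_1)\le\dots\le\sigma(a_{n-1})\le\sigma(b_{n-1}).
\end{equation}
Put $N_l=\sigma(a_l)-\sigma(b_{l-1})$ for $l<n$. The admissible values on the
color $i$ are $\sigma(x_l)=\sigma(b_{l-1})+j_l$, where $0\le j_l\le N_l$ for
$l<n$, and $j_n\ge0$. The same description, without $j_n$, holds for
$Q\setminus\{x\}$.

Let $U_n(j)$ and $U_{n-1}(j)$ be the products of the factors of \eqref{eq:wt}
that involve the color $i$, for $Q$ and for $Q\setminus\{x\}$ respectively. The
other factors are the same for both posets. After $s_i$ is applied, the exponent
of $z_i$ in a term of $G_{Q\setminus\{x\}}$ is
\[
\sum_{y\text{ a neighbor}}\sigma(y)-\sum_{l<n}\sigma(x_l)
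=\sum_{l=1}^n\sigma(b_{l-1})+\sum_{l<n}(N_l-j_l).
\]
So it suffices to prove that
\begin{equation}\label{eq:local}
\sum_{j_1,\dots,j_n}U_n(j)\,z^{j_1+\dots+j_n}
=\Pi(z)\sum_{j_1,\dots,j_{n-1}}U_{n-1}(j)\,z^{\sum_{l<n}(N_l-j_l)}.
\end{equation}
This identity involves only the integers \eqref{eq:data} and the positive
integers $e_l=e(x_{l+1},x_l)$. We prove it for all such data.

\emph{Step 2: the case where all $e_l=1$.} For interlacing sequences
$\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots$ put
\[
K(\lambda,\mu)=\prod_{a\le b}f(\lambda_a-\mu_b;b-a)\,f(\mu_a-\lambda_{b+1};b-a),
\qquad
B_\epsilon(\lambda)=\prod_{a<b}f(\lambda_a-\lambda_b;b-a-\epsilon).
\]
Factors that refer to a missing entry are omitted. Macdonald's Pieri
coefficients \cite[VI, (6.24)]{Macdonald}, in the form given in
\cite[Section~2]{Okada}, are
\[
\varphi_{\lambda/\mu}=\frac{K(\lambda,\mu)}{B_0(\lambda)B_1(\mu)},\qquad
\psi_{\lambda/\mu}=\frac{K(\lambda,\mu)}{B_1(\lambda)B_0(\mu)}.
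\]
In the first formula $\mu$ is written with as many entries as $\lambda$, and in
the second with one entry fewer. The skew Cauchy identity in one variable
\cite[VI.7, Example~6]{Macdonald} is
\[
\sum_\lambda\varphi_{\lambda/\mu}\psi_{\lambda/\nu}\,z^{|\lambda|-|\mu|}
=\Pi(z)\sum_\kappa\psi_{\mu/\kappa}\varphi_{\nu/\kappa}\,z^{|\nu|-|\kappa|}.
\]
Take $\mu=(\sigma(b_{n-1}),\dots,\sigma(b_0))$ and
$\nu=(\sigma(a_{n-1}),\dots,\sigma(a_1))$. Then $\lambda$ runs over the
admissible $(\sigma(x_n),\dots,\sigma(x_1))$, and $\kappa$ over the admissible
$(\sigma(x_{n-1}),\dots,\sigma(x_1))$. Multiplying by $B_1(\mu)B_0(\nu)$ gives
\eqref{eq:local}.

\emph{Step 3: arbitrary $e_l$.} Fix $n$ and $N_1,\dots,N_{n-1}$, and put
\[
\xi_l=q^{\sigma(b_l)-\sigma(b_{l-1})}\,t^{e_l}\qquad(1\le l<n).
\]
We claim that, for each $j$, the quotients $U_n(j)/U_{n-1}(0)$ and
$U_{n-1}(j)/U_{n-1}(0)$ are values of rational functions of
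$\xi_1,\dots,\xi_{n-1}$ over $\mathbb Q(q,t)$. These functions do not depend on
the remaining data, and they are regular at every point $\xi$ that arises.

Indeed, $\rk b_{l-1}=\rk x_l+1$ and $\rk a_l=\rk x_l-1$. So for each factor
$f(m;d)$ of $U_n(j)$ or $U_{n-1}(j)$, the monomial $q^mt^d$ is a fixed Laurent
monomial in $q$ and $t$ times a possibly empty product of consecutive $\xi_l$.
Changing $j$ to $0$ changes $m$ by a fixed integer. Moreover,
\[
\frac{f(m+g;d)}{f(m;d)}=\frac{(q^mt^{d+1};q)_g}{(q^{m+1}t^d;q)_g}
\]
is a rational function of $q^mt^d$, and it is finite and nonzero when
$m,m+g,d\ge0$. This handles $U_n(j)/U_n(0)$ and $U_{n-1}(j)/U_{n-1}(0)$.
Finally, put $m_l=\sigma(b_{n-1})-\sigma(b_{l-1})$ and $E_l=e_l+\dots+e_{n-1}$.
Collecting the factors that pair $x_n$ with $b_{l-1}$, $a_l$ and $x_l$, we get
\[
\frac{U_n(0)}{U_{n-1}(0)}
=\prod_{l<n}\frac{f(m_l;E_l)\,f(m_l-N_l;E_l-1)}{f(m_l;E_l)\,f(m_l;E_l-1)}
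=\prod_{l<n}\frac{f(m_l-N_l;E_l-1)}{f(m_l;E_l-1)}.
\]
This has the same form, since $q^{m_l}t^{E_l}=\xi_l\cdots\xi_{n-1}$. The claim
follows.

Divide \eqref{eq:local} by $U_{n-1}(0)$ and take the coefficient of a power of
$z$. The result is an equation between two rational functions of $\xi$. By
Step~2 it holds at $\xi_l=q^{g_l}t$ for all integers $g_l\ge N_l$. These points
are Zariski dense. So the equation holds identically, and \eqref{eq:local}
follows for all $e_l$.
\end{proof}

\subsection{The $q$-integral}

Now let $0<q<1$ and $\gamma>0$. For real $a$ write
$(x;q)_a=(x;q)_\infty/(q^ax;q)_\infty$, and put
$g_d(x)=(q^{1+d\gamma}x;q)_{\gamma-1}$. With $x_{\hat1}=1$, define
\[
w_P(x)=\frac{\prod_{u<v,\ c(u)\sim c(v)}g_{e(u,v)-1/2}(x_u/x_v)}
{\prod_{u<v,\ c(u)=c(v)}g_{e(u,v)}(x_u/x_v)\,g_{e(u,v)-1}(x_u/x_v)}.
\]

\begin{cor}\label{cor:dint}
Choose a real number $\alpha_i>0$ for each color. Define $h_v$ by
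$z[H(v)]=q^{h_v}$ when $z_i=q^{\alpha_i}$. Integrating in the order of any
natural labeling, we have
\[
\int_{\order(P)}w_P(x)\prod_{v\in P}x_v^{\alpha_{c(v)}-1}\,d_qx
=w_P(1,\dots,1)\prod_{v\in P}\frac{1-q}{(q^{h_v};q)_\gamma}.
\]
\end{cor}

\begin{proof}
For $t=q^\gamma$ we have $f(m;d)=g_d(q^m)/g_d(1)$. Hence
$\wt(\sigma)=w_P(q^\sigma)/w_P(1,\dots,1)$, and these weights are positive.
Also $\Pi(q^h)=1/(q^h;q)_\gamma$. Now combine Theorem~\ref{thm:okada} with
\cite[Theorem~4.1]{KS}.
\end{proof}

For $\gamma=1$ we have $w_P=1$, and the right side is $\prod_v1/[h_v]_q$. This
case contains the integrals over rooted trees and the trace generating functions
of \cite[Sections~6 and~8]{KS}. For general $\gamma$ and an $n\times M$
rectangle with $M\ge n$, one can sum over the entries off the main diagonal by
\cite[Theorem~2.1]{Okada}. A principal specialization then gives Aomoto's
$q$-Selberg integral with $\beta=(M-n+1)\gamma$.

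\begin{thebibliography}{99}

\bibitem{Anderson} G.~W. Anderson, A short proof of Selberg's generalized beta
formula, \emph{Forum Math.} 3 (1991), 415--417.

\bibitem{Aomoto} K.~Aomoto, On elliptic product formulas for Jackson integrals
associated with reduced root systems, \emph{J. Algebraic Combin.} 8 (1998),
115--126.

\bibitem{Askey} R.~Askey, Some basic hypergeometric extensions of integrals of
Selberg and Andrews, \emph{SIAM J. Math. Anal.} 11 (1980), 938--951.

\bibitem{Boyd} D.~W. Boyd, Kronecker's theorem and Lehmer's problem for
polynomials in several variables, \emph{J. Number Theory} 13 (1981), 116--121.

\bibitem{DKL} H.~Dinkins, V.~Krylov and R.~Lance, Slant sums of quiver gauge
theories, arXiv:2510.02496.

\bibitem{Evans92} R.~J. Evans, Multidimensional $q$-beta integrals, \emph{SIAM
J. Math. Anal.} 23 (1992), 758--765.

\bibitem{Evans94} R.~J. Evans, Multidimensional beta and gamma integrals,
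\emph{Contemp. Math.} 166 (1994), 341--357.

\bibitem{FLSY} P.~J. Forrester, S.-H. Li, B.-J. Shen and G.-F. Yu, Discrete
orthogonal ensemble on the exponential lattices, arXiv:2206.08633.

\bibitem{FR} P.~J. Forrester and E.~M. Rains, Interrelationships between
orthogonal, unitary and symplectic matrix ensembles, in \emph{Random Matrix
Models and Their Applications}, MSRI Publ. 40, 2001, 171--207.

\bibitem{Habsieger} L.~Habsieger, Une $q$-int\'egrale de Selberg et Askey,
\emph{SIAM J. Math. Anal.} 19 (1988), 1475--1489.

\bibitem{Ishikawa} M.~Ishikawa, $(q,t)$-hook formula for birds and banners,
arXiv:1302.1968.

\bibitem{Kadell88} K.~W.~J. Kadell, A proof of Askey's conjectured $q$-analogue
of Selberg's integral and a conjecture of Morris, \emph{SIAM J. Math. Anal.} 19
(1988), 969--986.

\bibitem{Kadell97} K.~W.~J. Kadell, The Selberg--Jack symmetric functions,
\emph{Adv. Math.} 130 (1997), 33--102.

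\bibitem{KO} J.~S. Kim and S.~Okada, A new $q$-Selberg integral, Schur
functions, and Young books, arXiv:1412.7914.

\bibitem{KS} J.~S. Kim and D.~Stanton, On $q$-integrals over order polytopes,
arXiv:1608.03342.

\bibitem{KY} J.~S. Kim and M.~Yoo, Hook length property of $d$-complete posets
via $q$-integrals, \emph{J. Combin. Theory Ser. A} 162 (2019), 167--221.

\bibitem{Lawton} W.~M. Lawton, A problem of Boyd concerning geometric means of
polynomials, \emph{J. Number Theory} 16 (1983), 356--362.

\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NO} H.~Naruse and S.~Okada, Skew hook formula for $d$-complete posets
via equivariant $K$-theory, \emph{Algebr. Comb.} 2 (2019), 541--571.

\bibitem{NVW} S.~Nguyen, J.~Vulakh and D.~Woodruff, A generalization of RSK to
$d$-complete posets, arXiv:2508.13988.

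\bibitem{Okada} S.~Okada, $(q,t)$-deformations of multivariate hook product
formulae, \emph{J. Algebraic Combin.} 32 (2010), 399--416.

\bibitem{Selberg} A.~Selberg, Bemerkninger om et multipelt integral,
\emph{Norsk Mat. Tidsskr.} 26 (1944), 71--78.

\bibitem{EC1} R.~P. Stanley, \emph{Enumerative Combinatorics, Vol.~1}, 2nd ed.,
Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
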